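# A Cubic Kernel for Treewidth Parameterized by Feedback Vertex Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Jansen and Kratsch proved that an instance of Treewidth with a feedback vertex set of size $\ell$ can be reduced in polynomial time to $O(\ell^4)$ vertices. We give a kernel with $O(\ell^3)$ vertices and $O(\ell^3\log\ell)$ edges whose output is a minor of the input.

For kernels that output a minor, the number of vertices is optimal up to a constant factor: we show that the largest minor-minimal obstructions for treewidth with feedback vertex number at most $\ell$ have $\Theta(\ell^3)$ vertices. The exponent three in the size of the kernel is optimal among all kernels, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

## 1 Introduction

The problem Treewidth asks whether a graph $G$ has treewidth at most $k$. In practice one first shrinks $G$ by reduction rules, and kernelization measures how much such rules can achieve. A *kernel* is a polynomial-time algorithm that outputs an equivalent instance whose size is bounded in terms of a parameter. For the parameter $k$, no polynomial bound is possible unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [5, 11]. Bodlaender, Jansen and Kratsch [6] therefore studied larger parameters, including the following one.

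> **Treewidth parameterized by a feedback vertex set**
> **Instance:** A graph $G$, an integer $k$, and a set $S\subseteq V(G)$ such that $G-S$ is a forest.
> **Parameter:** $\ell:=|S|$.
> **Question:** Is $\mathrm{tw}(G)\le k$?

They obtained a kernel with $O(\ell^4)$ vertices, and one with $O(\ell^3)$ vertices when $S$ is a vertex cover. Jansen [12] improved the vertex cover bound to $O(\ell^2)$ vertices, using a rule that replaces the graph by a minor. He also ruled out kernels with $O(\ell^{2-\varepsilon})$ bits, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. For feedback vertex sets we know of no improvement on the quartic bound, which is still the one used in the recent algorithm of Molter, Zehavi and Zivan [14].

**Our work.** We give a kernel with $O(\ell^3)$ vertices (Theorem 1) and $O(\ell^3\log\ell)$ edges (Theorem 2). It keeps $k$ and $G[S]$, and it only deletes vertices, deletes edges and contracts edges. Hence every minor-minimal graph of treewidth more than $k$ with feedback vertex number $\ell$ has $O(\ell^3)$ vertices.

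One might hope to match the quadratic bound for vertex covers. This is impossible for kernels that output a minor, because there are such minor-minimal graphs with $\Omega(\ell^3)$ vertices (Theorem 3). The same construction excludes kernels of any kind with $O(\ell^{3-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ (Theorem 4). Our kernel has $O(\ell^3\log^2\ell)$ bits. We do not determine the optimal number of vertices for kernels that may output an arbitrary graph.

The kernel of [6] bounds the number and the length of paths in the forest separately. We instead bound the number of edges at each vertex $x\in S$. If deleting an edge at $x$ changes the answer, then the smaller graph has a bag with a very rigid structure. We show that only $O(\ell^2\log\ell)$ edges at $x$ can give rise to such a bag.

Several tools come from earlier work.

- The good sets of Section 2 go back to Arnborg, Corneil and Proskurowski [1].
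- Moving a separator along disjoint paths is due to Bellenbaum and Diestel [3] and Bodlaender and Koster [8]. It is the pulling lemma of Korhonen and Lokshtanov [13], whose local improvement step is close in spirit to our Lemma 11.
- We use the disjoint paths rule [4, 10] and the rules for almost simplicial vertices [6, 9].
- The pruning in Section 5 is a form of the expansion lemma [15], which Jansen [12] applied to pairs of modulator vertices.
- The lower bounds build on the co-bipartite constructions of [1, 6, 12], and in particular on Jansen's idea of blanking out all inputs but one.

**Organization of the paper.** Section 2 contains preliminaries, and Section 3 analyzes edges whose deletion changes the answer. Section 4 bounds the number of vertices and Section 5 the number of edges. The lower bounds are in Section 6. Section 7 lists open problems.

## 2 Preliminaries

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For a vertex set $C$, we write $N(C)$ for its neighbors outside $C$ and put $N[C]=C\cup N(C)$. We identify vertex sets with the subgraphs they induce. We abbreviate $C\cup\{u\}$ and $C\setminus\{u\}$ by $C+u$ and $C-u$.

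### 2.1 Forests and spines

Let $F=G-S$, and root each tree of $F$ arbitrarily. A *leaf* is a vertex without children. The subtree formed by $w$ and its descendants is $F_w$. For $P\subseteq F$, let $N_S(P)$ be the set of neighbors of $P$ in $S$, and put $S(w)=N_S(F_w)$. An *$F$-path* is a path between two vertices of $S$ whose interior is nonempty and lies in $F$.

For $Z\subseteq F$, let $Z^\uparrow$ consist of $Z$ and all ancestors of its vertices. A vertex of $Z^\uparrow$ is *special* if it lies in $Z$ or has at least two children in $Z^\uparrow$. The other vertices of $Z^\uparrow$ form vertical paths, and the maximal such paths are the *spines* of $Z$. There are at most $2|Z|$ special vertices and at most $2|Z|$ spines.

A *segment* consists of a subpath of a spine together with all subtrees $F_u$ such that $u\notin Z^\uparrow$ and the parent of $u$ is on the subpath. A segment is a subtree that avoids $Z$. At most two edges of $F$ leave it, one at each end of the subpath. Disjoint subpaths give disjoint segments. The segment of a whole spine is called its *zone*.

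Let $h,q\in S$ be distinct and nonadjacent. A subtree $P$ of $F$ *owns* the ordered pair $(h,q)$ if $h\in N_S(P)$, there is an $F$-path between $h$ and $q$, and every such path meets $P$.

**Lemma 1.** *Among any $\ell^2$ disjoint subtrees of $F$, one owns no pair.*

*Proof.* Suppose that disjoint subtrees $P,P'$ both own $(h,q)$. Follow an $F$-path from $q$ towards $h$ until it first meets one of them, say $P$. Continuing inside $P$ to a neighbor of $h$ gives an $F$-path that avoids $P'$, a contradiction. There are fewer than $\ell^2$ ordered pairs. ∎

### 2.2 Treewidth

Treewidth does not increase when taking minors. For $k\ge2$, subdividing an edge or adding a vertex of degree at most one does not affect whether it is at most $k$. If two vertices share no bag in a tree decomposition of width at most $k$, then they are separated by at most $k$ other vertices.

*Eliminating* a vertex $z$ means completing its neighborhood into a clique and deleting $z$. The *cost* of $z$ in an elimination ordering is the size of its closed neighborhood at that moment. It equals $|N(C)|+1$, where $C$ is the component containing $z$ in the subgraph induced by $z$ and the earlier vertices. We have $\mathrm{tw}(G)\le k$ if and only if some ordering has all costs at most $k+1$. This ordering can be chosen to end with any given clique [6, Section 5.2].

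A modification of a graph is *safe* if it does not change whether the treewidth is at most $k$.

**Proposition 1** ([6, Section 4.1]). *Let $z$ have a neighbor $p$ such that $Q=N(z)-p$ is a clique with at most $k$ vertices. If $|Q|=k$ and every $h\in Q$ is joined to $p$ by a path avoiding $N[z]\setminus\{h,p\}$, then $\mathrm{tw}(G)>k$. Otherwise, contracting the edge $zp$ is safe.*

### 2.3 Good sets

A vertex set $C$ of a graph $H$ is *good* if $H[N[C]]$, with $N(C)$ completed into a clique, has treewidth at most $k$.

**Lemma 2.**

- (a) *A set $\beta$ with $|\beta|\le k+1$ is a bag of some tree decomposition of $H$ of width at most $k$ if and only if all components of $H-\beta$ are good.*
- (b) *If $|Z\cup N(C)|\le k+1$ and all components of $C\setminus Z$ are good, then $C$ is good.*
- (c) *If $C$ is nonempty, connected and good, then $|N(C)|\le k$, and there is a vertex $d\in C$ such that all components of $C-d$ are good.*
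- (d) *If $C$ is good, $A\subseteq C$, and $N[C]\setminus A$ contains $|N(A)|$ disjoint paths from $N(A)$ to $N(C)$, then $A$ is good. Paths may be trivial.*
- (e) *If $C$ induces a forest and $|N(C)|\le k-1$, then $C$ is good.*

*Proof.* Suppose $N(A)$ lies in a bag of a decomposition of width at most $k$. Restricting the decomposition to $N[A]$ shows that $A$ is good. Conversely, a good set $A$ has a decomposition that can be attached to any bag containing $N(A)$. This gives (a), and it gives (b) with the central bag $(Z\cap C)\cup N(C)$.

For (c), root a decomposition witnessing that $C$ is good at a bag containing $N(C)$. The bags meeting $C$ form a subtree. Its top bag contains some $d\in C$. It also contains $N(C)$, since each vertex of $N(C)$ occurs both at the root and in that subtree. Both claims follow.

For (d), complete $N(C)$ into a clique and contract the paths onto $N(A)$. For (e), add $N(C)$ to every bag of a decomposition of the forest. ∎

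## 3 Critical edges

An edge $e=xv$ with $x\in S$ and $v\in F$ is *critical* if $\mathrm{tw}(G-e)\le k<\mathrm{tw}(G)$. Deleting an edge that is not critical is safe. In this section we fix a critical edge and put $H=G-e$. Components, goodness and $N(\cdot)$ refer to $H$, while $N_S(\cdot)$, $S(\cdot)$ and ownership refer to $G$. A set $P\subseteq F$ is *clean* if $N_S(P)\subseteq N_G[x]$.

### 3.1 Frames

A *frame* is a set $\beta$ of at most $k+1$ vertices such that $x\in\beta$ and all components of $H-\beta$ are good. By Lemma 2(a), frames exist, and no frame contains $v$. Fix a frame $\beta$ for which the component $D$ of $H-\beta$ containing $v$ is as small as possible. The vertices of $\beta\cap F$ are called *tokens*.

**Lemma 3.** *We have $|\beta|=k+1$ and $N(D)=\beta-x$.*

*Proof.* Since $|N(D)|\le k$, it suffices to show that $|N(D)+x|=k+1$. Suppose not. Take $d\in D$ as in Lemma 2(c), and let $\beta'=N(D)+x+d$. The components of $H-\beta'$ inside $D$ are good. Any other component $A$ has $N(A)\subseteq\beta$, so it is good by Lemma 2(b) with $Z=\beta$. Thus $\beta'$ is a frame in which $v$ has a smaller component, a contradiction. ∎

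In particular, $v$ is the only vertex of $N_G[x]$ in $D$. Since $D$ is connected, we obtain the following.

**Observation 1.** *If a component of $D\cap F$ is contained in a clean set, then it equals $D$.*

**Lemma 4.** *Let $u$ be a token with exactly one neighbor in $D$. Let $K_u$ consist of $u$ and all components of $H-\beta$ other than $D$ that are adjacent to $u$. Then $\beta-u\subseteq N(K_u)$.*

*Proof.* Let $d$ be the neighbor of $u$ in $D$, and let $\beta'=\beta-u+d$. The components of $H-\beta'$ are $K_u$, the components of $D-d$, and some components of $H-\beta$. The components of $D-d$ are good by Lemma 2(d), using the edge $du$ and trivial paths.

We have $N(K_u)\subseteq\beta'$. If the inclusion is strict, then $K_u$ is good by Lemma 2(b) with $Z=\{u\}$. Then $\beta'$ is a frame that contradicts the choice of $\beta$. ∎

### 3.2 Split pairs

A pair $\{q,q'\}\subseteq S$ is *split* if some component $C$ of $H-\beta$ contains one of the two vertices while $N[C]$ does not contain the other. The two vertices are then nonadjacent, and every $F$-path between them in $H$ contains a token.

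**Lemma 5.** *Let $u$ be a token whose parent lies in $D$. If $F_u$ is clean and $|S(u)|\le k-1$, then $S(u)$ contains a split pair.*

*Proof.* By Observation 1, $F_u$ is disjoint from $D$. As $F_u$ is clean, its only edge to $D$ joins $u$ to its parent. By Lemma 3, $u$ is therefore the only token in $F_u$. Lemma 4 applies to $u$.

If $S(u)\subseteq\beta$, then $K_u=F_u$. Hence $\beta-u\subseteq S(u)$, which contradicts $|S(u)|\le k-1$.

So some component $C\ne D$ of $H-\beta$ meets $S(u)$. It is adjacent to $u$, because $u$ is the only token in $F_u$. If $S(u)$ contains no split pair, then $S(u)\subseteq N[C]$ and $K_u=F_u\cup C$. Lemma 4 then gives $N(C)=\beta$, contradicting Lemma 2(c). ∎

Call a vertex $w\in F$ *loose* (for $x$) if the following hold:

1. $x\in S(w)$, the subtree $F_w$ is clean, and $|S(w)|\le k-1$.
2. Any two nonadjacent vertices of $S(w)$ are joined by an $F$-path that avoids $F_w$ and the parent of $w$.

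**Lemma 6.** *If $w$ is loose and $v\in F_w$, then $w$ has a parent, and this parent lies in $D$.*

*Proof.* Otherwise $D$ is a subtree of $F_w$ by Observation 1. Then $\beta\cap S\subseteq S(w)$, so there are at least two tokens. Every token is the parent or a child of a vertex of $D$, and at most one token is of the first kind. Applying Lemma 5 to a token of the second kind gives a split pair in $S(w)$.

All tokens, and also $v$, lie in $F_w$ or are the parent of $w$. By looseness, the split pair is joined by an $F$-path in $H$ without tokens, a contradiction. ∎

**Lemma 7.** *Let $P$ be a clean segment with $x\in N_S(P)$ that owns no pair. Let $s,s'$ be the ends of its subpath. If $D$ contains an inner vertex of this subpath, then it contains $s$ or $s'$.*

*Proof.* Suppose not. By Observation 1, $D$ is a subtree of $P$. Hence $\beta\cap S\subseteq N_S(P)$, all tokens lie in $P$, and at least two tokens lie on the subpath. Each token has exactly one neighbor in $D$, and distinct tokens lie in distinct components of $F-D$.

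Call a component $C\ne D$ of $H-\beta$ *outer* if it meets $S$ and is adjacent to a token. By Lemma 4, any two tokens are adjacent to a common component other than $D$. This component is outer, since $F$ has no cycle.

We claim that $N_S(P)\subseteq N[C]$ for every outer component $C$. Choose $q\in C\cap S$ that is joined to a token by a path with interior in $C\cap F$. Suppose that $h\in N_S(P)\setminus N[C]$. Then $h$ and $q$ are nonadjacent, and continuing inside $P$ shows that an $F$-path joins them. Every such path uses $e$ or contains a token, so it meets $P$. Thus $P$ owns $(h,q)$, a contradiction.

By the claim, an outer component is adjacent to all of $\beta\cap S$. By Lemma 2(c), it cannot also be adjacent to all tokens. If an outer component meets $N_S(P)$, then by the claim it is the only outer component. It is then adjacent to all tokens, a contradiction.

So no outer component meets $N_S(P)$. Each token is adjacent to an outer component, and is therefore joined in $F-D$ to a vertex outside $P$. Only two edges of $F$ leave $P$, so there are exactly two tokens. Some outer component is adjacent to both, which is again a contradiction. ∎

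## 4 A kernel with a cubic number of vertices

The cases $k\le1$ are trivial. If $k>\ell$, then $\mathrm{tw}(G)\le\ell+1\le k$ and we output $G[S]$. So assume that $2\le k\le\ell$.

Each rule below deletes a vertex of $F$, deletes an edge between $S$ and $F$, or contracts an edge of $F$. We always apply the first applicable rule, and then recompute all auxiliary objects.

### 4.1 Heavy subtrees

Call $w\in F$ *heavy* if $|S(w)|\ge k$ and no child of $w$ has this property. The subtrees of distinct heavy vertices are disjoint, and none contains the parent of a heavy vertex.

**Lemma 8.** *If there are more than $4\ell^2$ heavy vertices, then a safe deletion of a vertex of $F$ or a safe contraction of an edge of $F$ can be found in polynomial time.*

*Proof.* For each pair $\{q,q'\}\subseteq S$ in turn, mark three still unmarked heavy vertices $w$ with $q,q'\in S(w)$, or all of them if fewer remain. Let $w^*$ be an unmarked heavy vertex and put $X=S(w^*)$. Every pair in $X$ has marked three vertices.

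We first show that completing $X$ into a clique is safe. Suppose that two vertices of $X$ share no bag in a decomposition of width at most $k$. Let $Z$ separate them, with $|Z|\le k$, and put $t=|X\setminus Z|\ge2$. Then $Z$ separates at least $t-1$ pairs in $X$, and it meets the three subtrees marked by each of them. Hence
$$|Z|\ge k-t+3(t-1)>k,$$
a contradiction. The argument remains valid after deletions and contractions in $F$ outside the marked subtrees. So it suffices to find such a modification that is safe in the graph $G^*$ in which $X$ is a clique.

Let $z$ be a leaf of $F_{w^*}$ and let $Q=N_S(z)$, which is a clique in $G^*$. If $|Q|\le k$ and $z$ has no parent, we delete the simplicial vertex $z$. If $|Q|\le k$ and $z$ has a parent $p$, we contract $zp$ whenever Proposition 1 permits it.

In the remaining cases $\mathrm{tw}(G^*)>k$. This is witnessed either by the clique $Q+z$, or by this clique together with $p$ and $k$ paths from $p$ to $Q$. A path has at most $2\ell$ edges between $S$ and $F$. If one of these paths meets the subtree of a heavy vertex other than $w^*$, then it has such an edge incident with that subtree.

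Since $3\binom\ell2+2k\ell+1\le4\ell^2$, there is an unmarked heavy vertex other than $w^*$ whose subtree avoids the witness. Deleting a vertex of this subtree is safe. ∎

**Rule 1.** If there are more than $4\ell^2$ heavy vertices, apply Lemma 8.

### 4.2 Trunks

For each nonadjacent pair $x,y\in S$ that is joined by $k+1$ internally disjoint $F$-paths, fix such paths and call them *reserved*. Let $G^+$ be obtained by adding all these edges $xy$. The addition is safe, since $k$ vertices cannot separate $x$ from $y$. It remains safe after any modification that preserves the reserved paths, possibly shortened.

Consequently, a modification that preserves the reserved paths and is safe in $G^+$ is also safe in $G$. From now on, adjacency, cleanness, looseness and ownership refer to $G^+$. The rules themselves are applied to $G$.

For $x\in S$, let $W_x\subseteq F$ consist of the following vertices:

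1. The neighbor of $x$ on every reserved path that ends in $x$.
2. For each $y\in S\setminus N_{G^+}[x]$, at most $k$ vertices that meet all $F$-paths between $x$ and $y$. These exist by Menger's theorem.
3. All heavy vertices.
4. For each pair $q,q'\in S$ contained in some set $S(w)$, one vertex $t_{qq'}$ such that $q,q'\in S(t_{qq'})$ and no child of $t_{qq'}$ has this property.

If Rule 1 does not apply, then $|W_x|=O(\ell^2)$. The *trunk* of $x$ is $T_x=W_x^\uparrow$. Deleting an edge $xv$ with $v\notin W_x$ preserves the reserved paths, and we will delete no other edges.

**Lemma 9.** *Every subtree of $F$ that avoids $W_x$ and is adjacent to $x$ is clean. If $w\notin T_x$ and $x\in S(w)$, then $w$ is loose for $x$.*

*Proof.* The first statement follows from item 2. For the second, $F_w$ avoids $W_x$, so it is clean, and item 3 gives $|S(w)|\le k-1$.

Let $q,q'\in S(w)$. The vertex $t=t_{qq'}$ is not in $F_w$, and by its choice it is not a proper ancestor of $w$. Thus $F_t$ avoids $F_w$ and the parent of $w$. It contains the interior of an $F$-path between $q$ and $q'$. ∎

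### 4.3 Reduction rules

**Rule 2.** Let $s,v,s'$ be three neighbors of $x\in S$ that lie in this order on a spine of $W_x$. If the segment from $s$ to $s'$ owns no pair, delete the edge $xv$.

**Rule 3.** Let $w\in F$ have at most one child, and suppose that $w\notin T_x$ for all $x\in N_S(w)$. Contract $w$ into its parent, or delete $w$ if it has no parent.

**Lemma 10.** *Rules 2 and 3 are safe.*

*Proof.* In Rule 2 the segment is clean by Lemma 9. If $xv$ were critical in $G^+$, then $D$ would contain $v$ but neither $s$ nor $s'$. This contradicts Lemma 7.

In Rule 3, a reserved path through $w$ uses both the parent and the child of $w$, by item 1. So the reserved paths are preserved. Assume that the minor of $G^+$ produced by the rule has treewidth at most $k$. We must show that $\mathrm{tw}(G^+)\le k$.

Obtain $G_0$ from $G^+$ by removing all edges between $w$ and $S$, and making the parent of $w$, if there is one, adjacent to all their endpoints in $S$. Then $G_0$ arises from the minor by subdividing an edge or adding a vertex of degree at most one. Thus $\mathrm{tw}(G_0)\le k$.

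Now put the removed edges $xw$ back one at a time. By Lemma 9, $w$ is loose for $x$ in $G^+$, and hence also in the graph in which $xw$ has just been restored. There the parent of $w$ is either absent or adjacent to $x$. By Lemma 6, the edge $xw$ is not critical. So the treewidth stays at most $k$, and the final graph contains $G^+$. ∎

### 4.4 The kernelization

**Theorem 1.** *Treewidth parameterized by a feedback vertex set has a kernel with $O(\ell^3)$ vertices. For $k\ge2$, the output is $(G',k,S)$ for a minor $G'$ of $G$.*

*Proof.* Apply Rules 1–3 exhaustively. Each rule can be tested in polynomial time and makes the graph smaller. Consider the final graph and a vertex $x\in S$.

On each spine of $W_x$, group the neighbors of $x$ into consecutive triples, leaving at most two over. The triples span disjoint segments. By Rule 2 and Lemma 1, there are fewer than $\ell^2$ triples in total. There are $O(\ell^2)$ spines and special vertices, so $x$ has $O(\ell^2)$ neighbors in $T_x$.

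By Rule 3, every vertex of $F$ with at most one child is a neighbor in $T_x$ of some $x\in S$. Hence there are $O(\ell^3)$ such vertices. There are no more vertices with two or more children than there are leaves. ∎

## 5 Reducing the number of edges

The graph of Theorem 1 may still have of the order of $\ell^4$ edges. We now fix $x\in S$ and bound the number of its neighbors outside $T_x$. We need one more property of the frame $\beta$ from Section 3.

**Lemma 11.** *In the setting of Section 3, every $R\subseteq F$ satisfies $|N(R)\setminus\beta|\ge|R\cap\beta|-1$.*

*Proof.* Choose $R$ to minimize $\delta(R)=|N(R)\setminus\beta|-|R\cap\beta|$, and suppose that $\delta(R)\le-2$. The set $\beta'=(\beta\setminus R)\cup N(R)$ contains $x$ and has at most $k-1$ vertices. We show that it is a frame.

The components of $H-\beta'$ inside $R$ are good by Lemma 2(e). Any other component $A$ is a component of $C\setminus N[R]$ for some component $C$ of $H-\beta$. Put $Q=N(R)\cap C$ and $J=H[Q\cup(R\cap N[C])]$.

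We claim that $J$ has $|Q|$ disjoint paths from $Q$ to $R\cap N(C)$. Otherwise, by Menger's theorem, a set $Z\subseteq V(J)$ with $|Z|<|Q|$ meets all such paths. Let $M$ be the set of vertices reachable from $Q\setminus Z$ in $J-Z$. Then $M\subseteq C$. Put $R'=R\setminus(M\cup Z)$. Then:

- every neighbor of $R'$ in $C$ lies in $Z$;
- every neighbor of $R'$ outside $C\cup\beta$ lies in $N(R)$;
- every token in $R\setminus R'$ lies in $Z$.

Hence $\delta(R')\le\delta(R)-|Q|+|Z|<\delta(R)$, a contradiction.

We have $N(A)\subseteq Q\cup(N(C)\setminus R)$. The paths of the claim, together with trivial paths on $N(C)\setminus R$, show that $A$ is good by Lemma 2(d). Thus $\beta'$ is a frame.

Let $D'$ be the component of $v$ in $H-\beta'$. If $D'\subseteq R$, then $D'$ is also good in $G$ by Lemma 2(e). This gives $\mathrm{tw}(G)\le k$, which is false. Otherwise $D'\subseteq D$, so $\beta'$ is also a minimal choice of frame. Then Lemma 3 contradicts $|\beta'|\le k-1$. ∎

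### 5.1 Twigs

**Rule 4.** Let $w\notin T_x$, and let $v\in F_w$ be adjacent to $x$. If $w$ has no parent, or its parent is adjacent to $x$, delete the edge $xv$.

This rule is safe by Lemmas 6 and 9. Assume that it does not apply. Then each neighbor $v\in F\setminus T_x$ of $x$ is the only neighbor of $x$ in $F_v$. Let $w$ be the highest vertex outside $T_x$ such that $v$ is the only neighbor of $x$ in $F_w$. We call $B_v=F_w$ a *twig*.

Twigs are pairwise disjoint, and their roots are loose. By Rule 4, the root of a twig has a parent, which we call the *parent of the twig*. No such parent lies in a twig. A pair of nonadjacent vertices of $S$ *occurs* in a twig $B$ if it is contained in $N_S(B)$.

Suppose that $xv$ is critical in $G^+$, where $v\notin T_x$, and use the notation of Section 3. By Lemma 6, the parent of $B_v$ lies in $D$. Call a twig $B\ne B_v$ *reached* if its parent lies in $D$. For a family $\mathcal R$ of twigs, let $\Pi(\mathcal R)$ be the set of split pairs that occur in its members.

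**Lemma 12.**

- (a) *A twig other than $B_v$ is reached if and only if a split pair occurs in it.*
- (b) *Let $\mathcal R$ be a family of reached twigs, and let $R$ consist of their vertices and any further vertices of $D\cap F$. Then*
$$|\mathcal R|-|N(R)\cap D|\le2|\Pi(\mathcal R)|+1.$$

*Proof.* (a) Let $B$ be reached. Follow the path from its parent to the neighbor of $x$ in $B$, which is not in $D$. The first vertex outside $D$ is a token in $B$, and Lemma 5 gives a split pair.

Conversely, a twig $B\ne B_v$ in which a split pair occurs contains a token. This token has a neighbor in $D$, and the neighbor lies in $F$ because $B$ is clean. If the parent of $B$ were not in $D$, then Observation 1 would give $D\subseteq B$. But $v\notin B$.

(b) Each $B\in\mathcal R$ contains a token, so $|R\cap\beta|\ge|\mathcal R|$. Moreover, $N_S(B)$ contains a split pair $\{q,q'\}$, say with $q\in C$ and $q'\notin N[C]$. Any vertex of $N_S(B)\setminus\beta$ forms a split pair with $q'$ if it lies in $C$, and with $q$ otherwise. So every vertex of $N(R)\setminus\beta$ lies in $D$ or in a pair of $\Pi(\mathcal R)$. Apply Lemma 11. ∎

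### 5.2 Reduction rules for twigs

A *bundle* consists of two twigs with the same parent. A pair occurs in a bundle if it occurs in one of its twigs.

We *prune* a family of twigs, or of bundles, as follows. While some set $\Pi$ of occurring pairs occurs in fewer than $6|\Pi|$ members altogether, we discard these members. Such a set can be found by bipartite matching, using six copies of each pair. The pairs in $\Pi$ never occur again, so fewer than $3\ell^2$ members are discarded in total.

**Rule 5.** Choose a maximal family of disjoint bundles and prune it. If a bundle remains, delete the edge between $x$ and one of its two twigs.

**Lemma 13.** *Rule 5 is safe.*

*Proof.* Suppose that the deleted edge $xv$ is critical. Let $\Pi$ be the set of split pairs that occur in the pruned family. The other twig in the bundle of $B_v$ is reached, so $\Pi\ne\emptyset$.

Apart from that bundle, the pairs of $\Pi$ occur in $g\ge6|\Pi|-1$ bundles of the family. By Lemma 12(a), one twig in each of these is reached, and hence both are. Apply Lemma 12(b) to these $2g$ twigs. Their neighbors in $D$ are their at most $g$ parents, so $g\le2|\Pi|+1$. This is impossible for $|\Pi|\ge1$. ∎

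If Rule 5 does not apply, the chosen family has fewer than $3\ell^2$ bundles. Let $Z$ consist of $W_x$ and the parents of these bundles. Then $|Z|=O(\ell^2)$, and every parent of two or more twigs is in $Z$.

The parent $p$ of any twig lies in $Z^\uparrow$. This is clear if $p\in T_x$. Otherwise, let $p'$ be a lowest vertex of $F_p$ that is the parent of a twig. By the maximality of that twig, $F_{p'}$ contains a second neighbor of $x$, and by Rule 4 this neighbor is not $p'$. Its twig has its parent in $F_{p'}$, and this parent must be $p'$. So $p'\in Z$.

Let $\mathcal T_0$ be the family of twigs whose parents lie on spines of $Z$. These twigs have distinct parents, and each lies in the zone of its spine. Obtain $\mathcal T_{j+1}$ from $\mathcal T_j$ in two steps:

1. On every spine, discard the two highest and the two lowest twigs of $\mathcal T_j$, or all of them if there are at most four.
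2. Prune the remaining family.

Put $\lambda=\lceil2\log_2\ell\rceil$.

**Rule 6.** Let three twigs of $\mathcal T_\lambda$ have parents $s,p,s'$ in this order on one spine. If the segment from $s$ to $s'$ owns no pair, delete the edge between $x$ and the middle twig.

**Lemma 14.** *Rule 6 is safe.*

*Proof.* Suppose that the deleted edge $xv$ is critical, and put $\Pi_j=\Pi(\mathcal T_j)$. We have $p\in D$, so by Lemma 7 also $s\in D$ or $s'\in D$. Hence a twig of $\mathcal T_\lambda$ is reached, and $\Pi_\lambda\ne\emptyset$.

We show that $|\Pi_j|\ge2|\Pi_{j+1}|$ for all $j<\lambda$. This gives $|\Pi_0|\ge2^\lambda\ge\ell^2$, which exceeds the number of pairs in $S$.

By pruning and Lemma 12(a), at least $6|\Pi_{j+1}|-1$ twigs of $\mathcal T_{j+1}$ are reached. Call a spine *active* if it carries one of them. Let $\mathcal R$ consist of all reached twigs of $\mathcal T_j$ on active spines. Let $R$ consist of these twigs and all vertices of $D$ in the zones of active spines. These zones are clean, so $N(R)\cap D$ has at most two vertices for each active spine.

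If $D$ is contained in one of these zones, then $N(R)\cap D=\emptyset$. Otherwise consider an active spine and the parent of a reached twig of $\mathcal T_{j+1}$ on it. By Observation 1, the component of $D\cap F$ containing this parent leaves the zone. So it contains the whole part of the spine above the parent or the whole part below it.

It follows that the two highest or the two lowest twigs of $\mathcal T_j$ on the spine are reached. These twigs are not in $\mathcal T_{j+1}$, and in particular neither is $B_v$. In both cases, therefore,
$$|\mathcal R|-|N(R)\cap D|\ge6|\Pi_{j+1}|-1.$$
Lemma 12(b) now gives $|\Pi_j|\ge3|\Pi_{j+1}|-1\ge2|\Pi_{j+1}|$, since $\Pi_{j+1}\supseteq\Pi_\lambda$ is nonempty. ∎

### 5.3 The kernelization

**Theorem 2.** *Treewidth parameterized by a feedback vertex set has a kernel with $O(\ell^3)$ vertices and $O(\ell^3\log\ell)$ edges. For $k\ge2$, the output is $(G',k,S)$ for a minor $G'$ of $G$.*

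*Proof.* Apply Rules 1–6 exhaustively, which takes polynomial time. As in Theorem 1, the result has $O(\ell^3)$ vertices, and each $x\in S$ has $O(\ell^2)$ neighbors in $T_x$. Its other neighbors in $F$ correspond to its twigs, which we now count.

A twig outside $\mathcal T_0$ has a special parent. There are $O(\ell^2)$ twigs in bundles, and each special vertex is the parent of at most one other twig. Each of the $\lambda$ rounds discards $O(\ell^2)$ twigs. Finally, grouping $\mathcal T_\lambda$ into consecutive triples shows that $|\mathcal T_\lambda|=O(\ell^2)$, by Rule 6 and Lemma 1.

So $x$ has $O(\ell^2\log\ell)$ neighbors. The forest $F$ has $O(\ell^3)$ edges. ∎

The set $S$ need not be given, since a 2-approximation can be computed in polynomial time [2]. An *obstruction* is a graph that, for some $k$, is minor-minimal with treewidth greater than $k$. No rule can apply to such a graph.

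**Corollary 1.** *An obstruction with feedback vertex number $\ell\ge2$ has $O(\ell^3)$ vertices and $O(\ell^3\log\ell)$ edges.*

## 6 Kernelization lower bounds

### 6.1 Lower bound tools

Both lower bounds start from the following problem.

> **Budgeted ordering**
> **Instance:** A bipartite graph with sides $A,B$ of even size $n$ that has a perfect matching, and an integer $1\le b<n/2$.
> **Question:** Can $A$ be ordered so that, for every $a$, its first $a$ vertices have at most $b+a-1$ neighbors?

This is Jansen's NP-complete problem Cobipartite Graph Elimination [12], restated. Indeed, complete $A$ and $B$ into cliques and eliminate $B$ last. The condition then says that all costs are at most $n+b$.

**Proposition 2** ([7, Theorem 6]). *Let $L$ be NP-hard and let $\mathcal Q$ be a parameterized problem. Suppose that any $t$ instances of $L$ of size at most $s$, equivalent under a polynomial equivalence relation, can be combined in polynomial time into an instance of $\mathcal Q$ that expresses their OR and has parameter $t^{1/d}s^{O(1)}$. Then, for every $\varepsilon>0$, the problem $\mathcal Q$ has no compression to $O(\ell^{d-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

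### 6.2 The construction

Fix integers $b\ge1$ and $r>n\ge 2$, and put $\omega=4b+4$. The construction takes the following data:

- for each $h\in[r]$, a set $J_h$ of $n+3b+4$ vertices, the *local jobs*;
- for all $i,j\in[r]$, a forest $\Phi_{ij}$ with a set $P_{ij}$ of $n$ *ports*;
- arbitrary edges between the local jobs and these forests.

The graph will force a choice of one index $i$. Auxiliary vertices then force a choice of $j$ and $h$, and blank out the forests $\Phi_{ij'}$ with $j'\ne j$.

**Boards.** For $i\in[r]$, the *board* $F_i$ consists of $\Phi_{i1},\dots,\Phi_{ir}$ and the following blocks of isolated vertices:

- a *starter* block of size $\omega$;
- *seeds* $\sigma_1,\dots,\sigma_r$ of size $2b+2$ and $\tau_1,\dots,\tau_r$ of size $b+1$;
- *gates* $L_1,\dots,L_r,R_1,\dots,R_r$ of size $\omega$.

The ports and the vertices of these blocks are the *terminals* of $F_i$. Within a board we write $P_j$ for $P_{ij}$.

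**Wires.** We define a digraph on the seeds, gates and port sets, whose arcs we call *wires*:
$$\sigma_j\to L_j,\quad \sigma_j\to R_j\qquad(j\le r),$$
$$L_{j+1}\to L_j,\quad L_{j+1}\to P_j,\quad R_j\to R_{j+1},\quad R_j\to P_{j+1}\qquad(j<r).$$
The wires reachable from $\sigma_j$ have distinct heads. These heads include $L_1$ and every $P_{j'}$ with $j'\ne j$, but not $P_j$.

**Jobs.** The set $J$ of *jobs* consists of the local jobs, $\omega$ *starter jobs*, and $|g|$ *wire jobs* for each wire $f\to g$. The jobs are shared by all boards. In every board we add the following edges:

- The starter jobs are joined to the starter block by a perfect matching. All other jobs are complete to the starter block.
- The jobs of a wire $f\to g$ are complete to $f$, and are joined to $g$ by a perfect matching.
- The set $J_h$ is complete to $\tau_h$ and to $L_1$.

Finally, add sets $Y_1,\dots,Y_r$ of size $\omega$, with $Y_i$ complete to the terminals of $F_i$. Make $J$ a clique, and make $Y=\bigcup_iY_i$ a clique. Call the resulting graph $G$, and put
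$$S=J\cup Y,\qquad k=|J|+|Y|-2.$$
Then $G-S$ is a forest, and $\ell=O(r(n+b))$.

**Lemma 15.** *Suppose that, for some $i,j,h$, the set $J_h$ has at most $n$ neighbors in $\Phi_{ij}$ and can be ordered so that its first $a$ jobs have at most $b+a-1$ neighbors there, for all $a$. Then $\mathrm{tw}(G)\le k$.*

*Proof.* List the starter jobs first. Then list the jobs of the wires reachable from $\sigma_j$, each wire after the one that enters its tail. Let $m$ be the number of jobs listed so far, and append $J_h$ in the given order.

Let $K\subseteq F_i$ consist of the starter block, $\sigma_j$, $\tau_h$, the heads of these wires, and the neighbors of $J_h$ in $\Phi_{ij}$. Then
$$|K|\le m+3b+3+n=m+|J_h|-1.$$

First eliminate $F-K$, working upwards from the leaves of each component. A component has at most $|J|+\omega+n$ neighbors. So each cost is at most $|J|+\omega+n+2\le k+1$.

Next eliminate the listed jobs in order. Every eliminated component in $F_i$ that is adjacent to a listed job lies in some $\Phi_{ij'}$ with $j'\ne j$ and contains no port. Hence no listed job becomes adjacent to $Y_i$.

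When the $a$-th job is eliminated, it has at most $a+2b+2$ neighbors in $K$ if $a\le m$. If $a>m$, it has at most $m+(3b+3)+b+(a-m)-1$ neighbors in $K$. Both numbers are at most $a+\omega-2$. So its cost is at most
$$(|J|-a+1)+(|Y|-\omega)+(a+\omega-2)=k+1.$$
Afterwards only $|J|-m-|J_h|+|Y|+|K|\le k+1$ vertices remain. ∎

For $A\subseteq J$, let $c_i(A)$ be the minimum number of vertices of $F_i$ that meet every path which starts in $A$, continues inside $F_i$, and ends in a terminal. Define $c_{ij}(A)$ in the same way for $\Phi_{ij}$ and its ports. Then $c_i(A)$ equals $\sum_jc_{ij}(A)$ plus the number of neighbors of $A$ in the blocks of $F_i$.

For a sequence of distinct jobs, let $A_a$ denote the set of its first $a$ members. A sequence of $T$ jobs from $J_h$ is *winning* for $(i,j,h)$ if
$$c_{ij}(A_a)\le b+a-1\ \text{ for all } a\le T,\qquad\text{and}\qquad c_{ij}(A_T)<T.$$

**Lemma 16.** *If $\mathrm{tw}(G)\le k$, then some triple $(i,j,h)$ has a winning sequence.*

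*Proof.* **Choosing a board.** Take an elimination ordering with costs at most $k+1$ that ends with $Y$. Let $A_a$ refer to the order in which it eliminates the jobs. At any time, the eliminated jobs lie in a single component $C$ of the eliminated vertices.

Call a board $F_i$ *open* if $C$ contains one of its terminals. In that case $Y_i\subseteq N(C)$. If $F_i$ is not open and $A$ is the set of eliminated jobs, then $N(C)$ has at least $c_i(A)$ vertices in $F_i$.

All boards are open before $Y$ is reached. Let $F_i$ be a board that opens last, and let $T$ jobs be eliminated strictly before that step. The closed neighborhood of the vertex eliminated in that step contains $Y$, the set $J\setminus A_T$, and at least $c_i(A_T)$ vertices of $F_i$. Therefore
$$c_i(A_T)<T. \tag{1}$$
We also have
$$c_i(A_a)\le a+\omega-2\qquad\text{for } 1\le a\le T. \tag{2}$$
This is clear if $A_a$ contains only starter jobs. Otherwise each board $F_{i'}$ with $i'\ne i$ contributes at least $\omega$ to the cost of the $a$-th job. It does so through $Y_{i'}$ if it is open, and through $c_{i'}(A_a)\ge\omega$ if it is not. The cost is then at least $(|J|-a+1)+(|Y|-\omega)+c_i(A_a)$, which gives (2).

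Now decrease $T$ to the least value that satisfies (1). Then $c_i(A_a)\ge a$ for all $a<T$.

**Following the wires.** We say that a block of $F_i$ is *touched* by a set of jobs if it is adjacent to one of them. Suppose that the $a$-th job, with $a\le T$, is the first to touch some gate. It cannot be complete to the gate, since then $c_i(A_a)\ge a-1+\omega$, contradicting (2). So it belongs to a wire that enters the gate.

By induction, every touched gate is reachable from a touched seed $\sigma_j$. In particular, some $\sigma_j$ is touched before the first local job appears.

Suppose that $A_a$ touches no seeds other than $\sigma_j$ and $\tau_h$. Let $z_a$ be the total size of the touched seeds, and put $A_a^\circ=A_a\cap J_h$. The starter jobs and wire jobs in $A_a$ are matched to distinct terminals outside the seeds and outside $\Phi_{ij}$. Hence
$$c_i(A_a)-a\ \ge\ z_a+c_{ij}(A_a^\circ)-|A_a^\circ|. \tag{3}$$

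**Finding the sequence.** Assume that no triple has a winning sequence. We show by induction on $a\le T$ that $A_a$ touches at most one seed $\sigma_j$ and at most one seed $\tau_h$, and that $c_i(A_a)-a\ge z_a$. For $a=T$ this contradicts (1).

If the $a$-th job touched a second seed of either kind, then the touched seeds would have total size at least $4b+4=\omega$. The induction hypothesis would give $c_i(A_a)\ge a-1+\omega$, contradicting (2). So (3) holds for $A_a$.

Whenever the $a$-th job is local, we have $z_a=3b+3$. Then (2) and (3) give $c_{ij}(A_a^\circ)\le b+|A_a^\circ|-1$. Thus the local jobs so far satisfy the first condition for a winning sequence. They must fail the second, so $c_{ij}(A_a^\circ)\ge|A_a^\circ|$. By (3), this completes the induction. ∎

**Encoding an instance.** An instance of Budgeted ordering with values $n$ and $b$ is encoded at $(i,j,h)$ as follows. The forest $\Phi_{ij}$ consists of $n$ isolated ports, which represent $B$. The first $n$ jobs of $J_h$ represent $A$, with the edges of the instance. The remaining jobs of $J_h$ are complete to $\Phi_{ij}$.

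If the instance is positive, then Lemma 15 applies. Conversely, a winning sequence for $(i,j,h)$ must contain one of the remaining jobs, because the instance has a perfect matching. If the first of these has position $a$, then $n\le b+a-1$. The first $a-1$ jobs, followed by the rest of $A$ in any order, then solve the instance.

### 6.3 A lower bound for kernels that output a minor

**Theorem 3.** *For every sufficiently large $\ell$, there is an obstruction with feedback vertex number at most $\ell$ and $\Omega(\ell^3)$ vertices. Hence a kernel that keeps $k$ and outputs a minor of its input needs $\Omega(\ell^3)$ vertices. If the kernel may also decide the instance outright, it still cannot guarantee $O(\ell^{3-\varepsilon})$ vertices for any $\varepsilon>0$, unless $\mathrm P=\mathrm{NP}$.*

*Proof.* Let $I$ be an instance of Budgeted ordering. Encode it at every triple $(1,j,h)$.

For $i\ge2$, let $\Phi_{ij}$ consist of a path $p,u_0,u_1,\dots,u_r,p'$ with ports $p$ and $p'$, together with $n-2$ isolated ports. Make $b-1$ of the isolated ports complete to all local jobs. For each $h$, make $J_h$ complete to $\{u_{h-1},u_h\}$.

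For $i\ge2$, every single local job has $c_{ij}$-value $b+1$, so it cannot start a winning sequence. By Lemmas 15 and 16, $\mathrm{tw}(G)\le k$ if and only if $I$ is positive.

Now take $i\ge2$ and a vertex $u_h$ of $\Phi_{ij}$ with $1\le h<r$. Delete $u_h$, or contract any edge incident with it. The result is again a graph of the form in Section 6.2. In it, one of $J_h$ and $J_{h+1}$ has only $b$ neighbors in the modified forest. If $u_h$ was contracted into a job, this is the set that does not contain that job. By Lemma 15, the modified graph has treewidth at most $k$.

So in any minor of $G$ with treewidth greater than $k$, each such vertex $u_h$ is a branch set by itself. Every such minor therefore has at least $r(r-1)^2$ vertices.

Let $I$ be a fixed negative instance, such as $K_{4,4}$ with $b=1$. Then $\ell=O(r)$, and any minor-minimal minor of $G$ with treewidth greater than $k$ has $\Omega(r^3)$ vertices. The feedback vertex number does not increase when taking minors. This proves the first two statements.

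For the last statement, let $I$ be arbitrary. We have $\ell=O(rn)$, so for a sufficiently large $r=n^{O(1/\varepsilon)}$, the bound $O(\ell^{3-\varepsilon})$ is below $r(r-1)^2$. If the kernel outputs a minor, this minor has treewidth at most $k$, and so $I$ is positive. Otherwise the kernel decides $I$. In both cases we solve an NP-complete problem in polynomial time. ∎

### 6.4 A lower bound on the size of arbitrary kernels

**Theorem 4.** *For every $\varepsilon>0$, Treewidth parameterized by a feedback vertex set has no kernel with $O(\ell^{3-\varepsilon})$ bits, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* Call two instances of Budgeted ordering equivalent if they have the same $n$ and $b$, and put all malformed inputs in one further class. Given $t$ equivalent instances, duplicate some of them until there are $r^3$, where $r>n$ and $r=O(t^{1/3}+n)$. Encode one instance at each triple $(i,j,h)$.

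By Lemmas 15 and 16, $\mathrm{tw}(G)\le k$ if and only if some input is positive. The parameter is $O(rn)$, so Proposition 2 applies with $d=3$. ∎

## 7 Conclusions

We improved the kernel for Treewidth parameterized by a feedback vertex set from $O(\ell^4)$ to $O(\ell^3)$ vertices, with $O(\ell^3\log\ell)$ edges. This determines the exponent of the optimal kernel size, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. It also shows unconditionally that the largest obstructions with feedback vertex number at most $\ell$ have $\Theta(\ell^3)$ vertices.

Two gaps remain. The logarithmic factor in the number of edges comes only from the rounds used in Rule 6, and we do not know whether it is necessary. Furthermore, a kernel that re-encodes its input as an unrelated dense graph might need fewer vertices. For such kernels, Theorem 4 only excludes $O(\ell^{3/2-\varepsilon})$ vertices.
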